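# Blow-ups of manifolds with generalized corners: existence and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kottke associated a blow-up with every saturated refinement of the monoidal complex of a manifold with generalized corners and embedded boundary faces. We remove both hypotheses, and we allow subdivisions that are infinite or do not cover. We then prove a converse: these blow-ups are the only modifications with a universal property of Kottke's kind, and every proper b-étale map is a blow-up of a finite covering. As applications we obtain semistable reduction and strong factorization for manifolds with corners.

## 1. Results

*Manifold* means manifold with generalized corners in the sense of Joyce [J]. It is Hausdorff, second countable, of pure dimension, and locally modelled on the spaces $X_P=\mathrm{Hom}(P,[0,\infty))$. Here $P$ is a toric monoid ("weakly toric" in [J]). We do not assume that boundary faces are embedded. *Map* means interior b-map. A map is *b-étale* if its b-differential is bijective at every point.

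### 1.1 Previous results

- **Kottke and Melrose** [KM, Theorem A] treat ordinary corners with embedded faces. They construct the blow-up of any refinement by free monoids, saturated or not. They also prove a converse when source and target both have ordinary corners.
- **Gillam and Molcho** [GM] realize refinements of positive log differentiable spaces. They need no embeddedness, and they allow singular spaces, which we do not consider. Their definition of refinement [GM, §1.3] forces saturation.
- **Kottke** [K] treats generalized corners with embedded faces, and saturated refinements. He proves existence, a universal property, and stability under pull-back.

Kottke leaves open the non-saturated case [K, §2.4.2]. He also asks for a combinatorial treatment of non-embedded faces [K, §3.4]. We solve both problems. To our knowledge, no converse was known beyond the setting of [KM].

### 1.2 Definitions

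Each point $x$ of a manifold $M$ has a normal monoid $\sigma_x\subset{}^bT_xM$. A map $f$ induces homomorphisms $f_*:\sigma_y\to\sigma_{f(y)}$. A *stratum* is a connected component of a level set of $\dim\sigma_x$.

A *chart* is an open set identified with a whole model space $X_P$. In a chart, each $\sigma_x$ is a face of $\sigma=\mathrm{Hom}(P,\mathbb N)$.

Let $\mathcal P_M$ be the category whose objects are the points of $M$. Its arrows $x'\to x$ are the homomorphisms $\sigma_{x'}\to\sigma_x$ that are composites of inclusions of normal monoids within charts. The isomorphism classes are the strata, and automorphisms record monodromy. If the faces are embedded, $\mathcal P_M$ is equivalent to Kottke's monoidal complex (§2.3).

Write $|\tau|$ for the real cone spanned by a submonoid $\tau\subset\sigma$. Then $\tau$ is toric if it is finitely generated and $\tau=|\tau|\cap\mathbb Z\tau$. We do **not** require it to be *saturated*, which would mean $\tau=|\tau|\cap\sigma$.

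A *fan in $\sigma$* is a nonempty set of toric submonoids, closed under taking faces, such that the cones of distinct members have disjoint relative interiors. A *fan on $M$* is a family $R=(R_x)$ of fans in the $\sigma_x$ such that
$$R_{x'}=\{\tau\subset\sigma_{x'}: i(\tau)\in R_x\}\qquad\text{for every arrow } i:x'\to x .$$
It is a *refinement* if each $R_x$ is finite and its cones cover $|\sigma_x|$.

A fan $R$ determines a category $\mathcal R$. Its objects are the pairs $(x,\tau)$ with $\tau\in R_x$ contained in no proper face of $\sigma_x$. An arrow $(x',\tau')\to(x,\tau)$ is an isomorphism of $\tau'$ onto a face of $\tau$ that is the restriction of an arrow $x'\to x$.

### 1.3 The theorems

**Theorem A.** *Let $R$ be any fan on any manifold $M$. There are a manifold $[M;R]$ and a b-étale map $\beta:[M;R]\to M$, restricting to a diffeomorphism of interiors, with the following properties.*

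1. *A map $f:Y\to M$ factors through $\beta$ if and only if each $f_*\sigma_y$ is contained in a member of $R_{f(y)}$. The lift is unique. This determines $[M;R]$ up to unique diffeomorphism over $M$.*
2. *The assignment $z\mapsto(\beta(z),\beta_*\sigma_z)$ is an equivalence $\mathcal P_{[M;R]}\to\mathcal R$. If $M$ has embedded faces, so does $[M;R]$.*
3. *For every map $f:Y\to M$, the fibre product $Y\times_M[M;R]$ exists and equals $[Y;f^*R]$, where*
$$(f^*R)_y=\{\rho\cap f_*^{-1}\tau:\ \rho\text{ a face of }\sigma_y,\ \tau\in R_{f(y)}\}.$$
4. *The map $\beta$ is proper if and only if $R$ is a refinement.*

Kottke's refinements are saturated fans, so his theorem is a special case.

A b-vector field lifts uniquely along a b-étale map. Call the map *complete* if the lift of every compactly supported b-vector field has a flow defined for all time. Proper b-étale maps are complete.

Say that $f,g:Y\to M$ have the *same monoid data* if for each $y$ there is an isomorphism $i:f(y)\to g(y)$ in $\mathcal P_M$ with $g_*=i\circ f_*$. In Kottke's setting and notation, this means $f_\natural=g_\natural$.

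**Theorem B.** *(I) Let $\beta:N\to M$ be a map that restricts to a bijection $N^\circ\to M^\circ$. The following are equivalent.*

- *(a) $N\cong[M;R]$ over $M$ for some fan $R$, which is then unique.*
- *(b) $\beta$ is b-étale and complete.*
- *(c) Whenever $f,g:Y\to M$ have the same monoid data and $f$ factors through $\beta$, so does $g$.*

*(II) Every complete b-étale map $N\to M$ factors, uniquely up to isomorphism, as*
$$N\cong[\widetilde M;R]\longrightarrow\widetilde M\longrightarrow M,$$
*where $\widetilde M\to M$ is a covering and $R$ is a fan on $\widetilde M$. The map is proper if and only if the covering has finite fibres and $R$ is a refinement.*

Coverings may be empty over some components. The implication (c)⇒(a) shows that the class of fans in Theorem A cannot be enlarged. Theorem B also shows that a composite of proper blow-ups is a proper blow-up.

**Theorem C (semistable reduction).** *Let $f:Y\to M$ be a map between manifolds with finitely many strata, for example compact manifolds. There are proper blow-ups $\widetilde Y\to Y$ and $\widetilde M\to M$, with ordinary corners and embedded faces, and a lift $\tilde f:\widetilde Y\to\widetilde M$, such that*
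$$\tilde f^*x_H=a_H\prod_{G\in I_H}x_G$$
*for every boundary hypersurface $H$ of $\widetilde M$. Here $x_H$ and $x_G$ are boundary defining functions, $a_H>0$ is smooth, and the sets $I_H$ are pairwise disjoint. If $f$ is a b-submersion, then $\tilde f$ is a b-fibration with all exponents $0$ or $1$.*

This fails for saturated refinements, as $x\mapsto x^2$ on $[0,\infty)$ shows.

In §5 we construct a canonical proper blow-up $M^{\rm bar}$ of any manifold, with ordinary corners and embedded faces. If $M$ already has these properties, $M^{\rm bar}$ is an iterated radial blow-up of boundary faces.

**Theorem D (strong factorization).** *Let $M_1$ and $M_2$ have finitely many strata and a common proper blow-up. Then they have a common blow-up obtained from each of $M_1^{\rm bar}$ and $M_2^{\rm bar}$ by finitely many radial blow-ups of boundary faces and extractions of roots of boundary defining functions.*

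**Examples.**

1. Let $M$ be the mapping torus of the coordinate swap on $[0,\infty)^2$. Refine $\mathbb N^2$ by the free monoids on consecutive pairs of $(1,0),(2,1),(1,2),(0,1)$. The boundary of $M$ is not embedded, and the middle monoid generates a sublattice of index $3$. None of the three earlier theorems applies.
2. The map $(x,y)\mapsto(x,y^3+xy)$ on $[0,\infty)\times\mathbb R$ is proper but not b-étale. The inclusion of the complement of a boundary point in $[0,\infty)\times\mathbb R^2$ is b-étale but not complete. Both induce a diffeomorphism of interiors and an equivalence of complexes, and neither is a blow-up. So neither condition in (b) can be dropped.

**Sources of ideas.** Gluing toric models by a universal property follows Kato [Ka], [GM] and [K]. Kottke and Melrose observed that lattices may vary because positive functions have smooth roots. The category $\mathcal P_M$ is a version of the generalized cone complexes of [ACP]. The proof of Theorem B is modelled on the classification of toric varieties by fans, with flows in place of the torus action.

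Theorem C is an analogue of algebraic semistable reduction [AK, ALT], and its polyhedral step follows [AK]. Theorem D rests on a theorem of Adiprasito and Pak [AP], which is used nowhere else.

## 2. Preliminaries

### 2.1 Standard facts

The following facts are from [J, §3] and [K, §2]. For a toric monoid $P$, put
$$\Lambda=P^{\rm gp},\qquad V=\mathrm{Hom}(\Lambda,\mathbb R),\qquad \sigma=\mathrm{Hom}(P,\mathbb N)\subset V,$$
and let $\lambda_p(x)=x(p)$. Generators of $P$ embed $X_P$ as a closed subset of some $\mathbb R^k$. Smooth functions are locally restrictions of smooth functions on $\mathbb R^k$. A *b-function* is locally $h\lambda_p$ with $h>0$ smooth. A map $Y\to X_P$ is the same as a homomorphism from $P$ to the b-functions on $Y$.

**(F1)** Interiors are dense, and maps send interiors to interiors. Two maps that agree on the interior are therefore equal. We say "by density".

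**(F2)** The monoid $W_x$ of germs of b-functions at $x$, modulo units, is sharp and toric. We have $\sigma_x=\mathrm{Hom}(W_x,\mathbb N)$ and $W_x=\mathrm{Hom}(\sigma_x,\mathbb N)$. Near $x$, the manifold is a neighbourhood of $(\star,0)$ in $X_{W_x}\times\mathbb R^l$, where $\star$ is the vertex. The homomorphism $f_*$ is dual to $f^*$ and is the restriction of the b-differential. Its image lies in no proper face of $\sigma_{f(y)}$.

**(F3)** The group $V$ acts on $X_P$ by $(v\cdot x)(p)=e^{-\langle v,p\rangle}x(p)$. The action is generated by the constant sections of ${}^bTX_P=X_P\times V$, and it identifies $X_P^\circ$ with $V$. The orbits are
$$O_\rho=\{x:\sigma_x=\rho\}\cong V/\mathbb R\rho,$$
one for each face $\rho\le\sigma$. The closure of $O_{\rho'}$ is the union of the $O_\rho$ with $\rho'\le\rho$. If $v\in\operatorname{relint}|\rho|$, then $tv$ tends to $0\in O_\rho$ as $t\to\infty$.

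### 2.2 Local calculus

**Lemma 1.**

*(a) Every point $x$ lies in arbitrarily small charts $X_{W_x}\times\mathbb R^l$ with $x=(\star,0)$.*

*(b) Let $f:Y\to M$ be a map, and fix charts containing $y$ and $f(y)$. For $y'$ near $y$, we have $\sigma_{y'}\le\sigma_y$ and $\sigma_{f(y')}\le\sigma_{f(y)}$, and $f_*$ at $y'$ is the restriction of $f_*$ at $y$.*

*(c) If $f$ is b-étale and $f_*:\sigma_y\to\sigma_{f(y)}$ is bijective, then $f$ is a local diffeomorphism at $y$.*

Part (c) is Joyce's inverse function theorem [J, §4]. We include a proof.

*Proof.* (a) We may assume $W=W_x\ne0$. Choose nonzero generators $w_i$ of $W$, an element $v\in\sigma_x$ positive on all of them, and a positive common multiple $K$ of the $\langle v,w_i\rangle$. The function $r=\sum_i\lambda_{w_i}^{K/\langle v,w_i\rangle}$ satisfies $r(tv\cdot z)=e^{-Kt}r(z)$. Hence the two maps
$$z\longmapsto\big(K^{-1}\log(1\pm r(z)/\varepsilon)\,v\big)\cdot z$$
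are mutually inverse diffeomorphisms between $X_W$ and $\{r<\varepsilon\}$. Take the product with a small ball in $\mathbb R^l$.

(b) The inclusions follow from (F3). For generators $p_i$ of the target monoid, write $f^*\lambda_{p_i}=h_i\lambda_{m_i}$ on a neighbourhood of $y$. At every point of this neighbourhood, $\langle f_*v,p_i\rangle=\langle v,m_i\rangle$.

(c) Identify $W_{f(y)}$ with $W=W_y$ by $f^*$. In the charts of (a), near the origin,
$$f(z,u)=\big(a(z,u)\cdot z,\ g(z,u)\big),$$
where $a$ and $g$ are smooth and $a$ takes values in $\mathrm{Hom}(W,\mathbb R)$. The b-differential induces $\partial_ug$ on the tangent space to the stratum, so $\partial_ug$ is invertible at the origin.

Embed $X_W$ in $\mathbb R^k$ by the $w_i$. The action extends to a diagonal action on $\mathbb R^k$. After extending $a$ and $g$ smoothly, the same formula defines a smooth map $F$ near $0\in\mathbb R^k\times\mathbb R^l$. Its Jacobian at $0$ is block triangular with invertible diagonal blocks. Its local inverse has first component $(-a\circ F^{-1})(z,u)\cdot z$, so the inverse restricts to a map on $X_W\times\mathbb R^l$ near the origin. ∎

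### 2.3 The category $\mathcal P_M$

Apply Lemma 1(b) to the identity. It shows that any two charts containing $x$ give the same inclusion $\sigma_{x'}\subset\sigma_x$ for $x'$ near $x$. This has the following consequence.

**(G)** *Choose for each $x$ a chart and a small neighbourhood $B_x$ of $x$ in it. The inclusions $\sigma_{x'}\subset\sigma_x$ for $x'\in B_x$, together with the inverses of the bijective ones, generate $\mathcal P_M$.*

Indeed, in any chart, the identifications between points of one orbit are generated in this way because the orbit is connected. If $\sigma_{x'}\le\sigma_x$, we can move $x'$ along its orbit until it is as close to $x$ as we like.

So the compatibility condition for a fan can be checked locally. Also, a fan on a chart $X_P$ is the same as a single fan $\Sigma$ in $\sigma$, with $R_x=\{\tau\in\Sigma:\tau\subset\sigma_x\}$.

Label a face $\rho\le\sigma_x$ by the stratum containing $O_\rho$ in a chart at $x$. The label does not depend on the chart, and arrows preserve labels. Faces of $\sigma_x$ correspond to the local branches of boundary faces at $x$. Thus $M$ has embedded faces exactly when distinct faces of each $\sigma_x$ have distinct labels. This is equivalent to each of the following:

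- **(E1)** distinct rays of each $\sigma_x$ have distinct labels;
- **(E2)** there is at most one arrow from any object of $\mathcal P_M$ to any other, or to itself.

Embeddedness clearly implies (E1). An arrow is determined by its effect on rays, so (E1) implies (E2). Two faces with the same label are images of arrows from one point, so (E2) implies embeddedness.

**Lemma 2.** *A b-vector field has unique integral curves and a local flow $\Phi$, which is a map on an open subset of $M\times\mathbb R$. Each $(\Phi_t)_*:\sigma_x\to\sigma_{\Phi_t(x)}$ is an isomorphism in $\mathcal P_M$. The flow of a compactly supported field exists for all time.*

*Proof.* In a chart $X_W\times\mathbb R^l$, write the field as a pair $(a,g)$ of smooth functions with values in $\mathrm{Hom}(W,\mathbb R)$ and $\mathbb R^l$. Locally it extends to a smooth vector field on $\mathbb R^k\times\mathbb R^l$, so integral curves are unique. The flow is $(z,u)\mapsto(s(t)\cdot z,u(t))$, where
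$$\dot s=a(s\cdot z,u),\qquad \dot u=g(s\cdot z,u),\qquad s(0)=0 .$$
The solution depends smoothly on time and initial data, so $\Phi$ is a map. It preserves orbits and induces the identity on their normal monoids. The statements for longer times follow from the group law and compactness, as usual. ∎

## 3. Proof of Theorem A

### 3.1 One submonoid

Let $\tau\subset\sigma$ be a toric submonoid, and put $L=\mathrm{Hom}(\Lambda,\mathbb Z)$. Choose $e_1,\dots,e_r\in L$ projecting to a basis of $V/\mathbb R\tau$. Then
$$L'=\mathbb Z\tau\oplus\mathbb Ze_1\oplus\dots\oplus\mathbb Ze_r$$
has finite index in $L$. Let $\Lambda'\supset\Lambda$ be its dual lattice, and define
$$Q=\{q\in\Lambda':\langle\tau,q\rangle\ge0\},\qquad Z_\tau=X_Q .$$

The monoid $Q$ is toric and contains $P$. Since $|\tau|$ contains no line, $Q^{\rm gp}=\Lambda'$. Moreover $\mathrm{Hom}(Q,\mathbb N)=L'\cap|\tau|=\tau$.

Restriction from $Q$ to $P$ gives a $V$-equivariant map $\beta_\tau:Z_\tau\to X_P$. It is the identity on the interior $V$, and its b-differential is the identity of $V$ everywhere. The normal monoids of $Z_\tau$ are the faces of $\tau$.

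**Lemma 3.** *A map $f:Y\to X_P$ factors through $\beta_\tau$ if and only if $f_*\sigma_y\subset\tau$ for all $y$. The lift is unique.*

*Proof.* Necessity follows from the description of the normal monoids. Uniqueness holds by density.

For sufficiency, let $q\in Q$ and define $b_q=e^{-\langle f(\cdot),q\rangle}$ on $Y^\circ$. We show that $b_q$ extends to a b-function near any $y\in Y$.

Write $kq=p_1-p_2$ with $k\ge1$ and $p_1,p_2\in P$. In a chart at $y$ as in Lemma 1(a), we have $f^*\lambda_{p_i}=h_i\lambda_{m_i}$ near $y$, with $m_i\in W_y$. By hypothesis, $v\mapsto\langle f_*v,q\rangle$ is a homomorphism $\sigma_y\to\mathbb N$. By (F2), it is evaluation at some $m\in W_y$, and $km+m_2=m_1$. Therefore
$$b_q=(h_1/h_2)^{1/k}\lambda_m$$
on the interior near $y$. The right side is a b-function, because $h_1/h_2$ is smooth and positive.

By density, these local extensions agree and are multiplicative in $q$. They define the lift $Y\to X_Q$. ∎

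### 3.2 Gluing

Cover $M$ by countably many charts $U_a$, and let $\Sigma_a$ be the fan describing $R$ on $U_a$. Each $\Sigma_a$ is countable. For $\tau\in\Sigma_a$, §3.1 gives a piece $\beta:Z_{a,\tau}\to U_a$. The *type* of a point $z$ of a piece is
$$t(z)=\beta_*\sigma_z\in R_{\beta(z)} .$$

Given a second piece $Z_{b,\tau'}$, consider
$$\{z\in Z_{a,\tau}:\ \beta(z)\in U_b,\ t(z)\subset\tau'\}.$$
This set is open by Lemma 1(b). By Lemma 3, it has a unique map $g$ to $Z_{b,\tau'}$ over $M$.

The map $g$ preserves types. Indeed, $t(z)\subset t(g(z))$, and by (F2) $t(z)$ lies in no proper face of $t(g(z))$. So the relative interiors of their cones meet. Both monoids belong to the fan $R_{\beta(z)}$, so they are equal.

It follows that the domains of these transition maps correspond under one another. By uniqueness of lifts, the maps are mutually inverse and satisfy the cocycle condition. Gluing gives a second countable space $[M;R]$ with an atlas, and a b-étale map $\beta$ to $M$ that identifies the interiors.

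Fix a chart $U=U_a$ with fan $\Sigma$, and drop the index $a$. A point over $U$ of type $\tau$ lies in $Z_\tau$. So the points of type $\tau$ form the closed orbit $\widetilde O_\tau$ of $Z_\tau$. Hence
$$\beta^{-1}(U)=\bigsqcup_{\tau\in\Sigma}\widetilde O_\tau,\qquad \beta:\widetilde O_\tau=V/\mathbb R\tau\longrightarrow O_\rho=V/\mathbb R\rho. \tag{1}$$
Here $\rho$ is the smallest face of $\sigma$ containing $\tau$, and by equivariance the map is the linear projection.

**The glued space is Hausdorff.** Points with different images in $M$ are separated. Distinct points over $U$ of the same type $\tau$ are separated inside $Z_\tau$.

Suppose $z,z'$ lie over $U$ and have types $\tau\ne\tau'$. Two cones with disjoint relative interiors can be properly separated by a hyperplane [R, Theorem 11.3]. As our cones are rational, there is $p\in\Lambda$ with $p\ge0$ on $\tau$ and $p\le0$ on $\tau'$, and $p$ does not vanish identically on both.

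Then $\lambda_p$ is continuous on $Z_\tau$, $\lambda_{-p}$ is continuous on $Z_{\tau'}$, and $\lambda_p(z)\lambda_{-p}(z')=0$. If $z$ and $z'$ were not separated, some sequence in the dense set $V$ would converge to both. This is impossible, since $\lambda_p\lambda_{-p}=1$ on $V$.

### 3.3 The universal property

If $f=\beta\circ\tilde f$, then $f_*\sigma_y\subset t(\tilde f(y))\in R_{f(y)}$.

Conversely, suppose $f_*\sigma_y\subset\tau\in R_{f(y)}$ and $f(y)\in U_a$. By Lemma 1(b), $f_*\sigma_{y'}\subset\tau$ for $y'$ near $y$. So $f$ lifts to $Z_{a,\tau}$ near $y$, by Lemma 3. The local lifts are unique by density, so they glue. This proves part 1.

In particular, the construction is independent of all choices, and (1) holds over every chart.

### 3.4 The complex

By (G), the arrows of $\mathcal P_{[M;R]}$ are generated by inclusions in the charts $Z_\tau$. Each of these is the restriction of an inclusion in a chart of $M$. So $z\mapsto(\beta(z),t(z))$ defines a functor to $\mathcal R$. It is faithful because $\beta_*:\sigma_z\to t(z)$ is bijective. It is surjective on objects by (1).

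To prove that it is full, take any $x$ and any $\tau\in R_x$. Call $z$ a *representative* of $(x,\tau)$ if $z\in\widetilde O_\tau$ over some chart containing $x$. We make three observations.

- All representatives of $(x,\tau)$ are isomorphic in $\mathcal P_{[M;R]}$ through the identity of $\tau$. Over one chart, this holds because they lie in one orbit of $Z_\tau$. For two charts, (1) and (F3) give a representative whose image is arbitrarily close to $x$. By Lemma 1(b), it serves for both charts, with the same identification $\sigma_z\cong\tau$.
- If $\tau\subset\sigma_{x'}\subset\sigma_x$ in a chart, then $(x',\tau)$ and $(x,\tau)$ have the same representatives over that chart.
- A face inclusion $\tau'\le\tau$ is an arrow between representatives in the chart $Z_\tau$.

Every arrow of $\mathcal R$ is a composite of steps of the last two kinds. So the functor is full.

Finally, (E2) passes from $\mathcal P_M$ to $\mathcal R$, so embeddedness is preserved. This proves part 2.

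### 3.5 Pull-back

We first check that $f^*R$ is a fan. Let $\kappa=\rho\cap f_*^{-1}\tau$. It is the intersection of the rational cone $C=|\rho|\cap f_*^{-1}|\tau|$ with the lattice $\mathbb Z\rho\cap f_*^{-1}\mathbb Z\tau$. Every rational point of $C$ has a positive multiple in $\kappa$. So $\kappa$ is toric and $|\kappa|=C$.

For $v\in C$, let $\rho_v\le\rho$ and $\tau_v\le\tau$ be the faces whose cones contain $v$ and $f_*v$, respectively, in their relative interiors. Then $\kappa_v=\rho_v\cap f_*^{-1}\tau_v$ is the face of $\kappa$ whose cone contains $v$ in its relative interior. Because $R_{f(y)}$ is a fan, $\kappa_v$ depends only on $v$. Hence $(f^*R)_y$ is closed under faces, and distinct members have disjoint relative interiors.

Let $y'$ be near $y$, and suppose that $v\in|\sigma_{y'}|$. The relative interior of $|\tau_v|$ then meets the face $|\sigma_{f(y')}|$, so $\tau_v\in R_{f(y')}$. By Lemma 1(b), $\kappa_v$ is the same whether it is computed at $y$ or at $y'$. By (G), $f^*R$ is a fan on $Y$. It is clearly a refinement if $R$ is.

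By part 1, a map $g:Z\to Y$ lifts to $[Y;f^*R]$ exactly when $f\circ g$ lifts to $[M;R]$. Both lifts are unique. This is the universal property of the fibre product, and proves part 3.

### 3.6 Properness

Properness is local on the target, so let $M=X_P$ with fan $\Sigma$.

Suppose $\Sigma$ is a refinement, and let $p_1,\dots,p_k$ generate $P$. Every compact subset of $X_P$ lies in an open set $A_c=\{\lambda_{p_i}<e^c\text{ for all }i\}$ with $c>0$. By the Minkowski–Weyl theorem, there is a compact set $K\subset V$ with
$$A_c\cap V\subset\{v:\langle v,p_i\rangle\ge-c\text{ for all }i\}=K+|\sigma|=\bigcup_{\tau\in\Sigma}(K+|\tau|).$$
Each $K+|\tau|$ is relatively compact in $Z_\tau$, because every monomial of $Z_\tau$ is bounded on it. The union is finite, and $A_c\cap V$ is dense in $\beta^{-1}(A_c)$. So $\beta^{-1}(A_c)$ is relatively compact, and $\beta$ is proper.

Conversely, suppose $\beta$ is proper. The subset $|\sigma|\subset V$ is relatively compact in $X_P$, so its closure in $[M;R]$ is compact. By (F3), this closure meets every $\widetilde O_\tau$. It is covered by finitely many $Z_\tau$, each with finitely many orbits. So $\Sigma$ is finite.

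For $v\in|\sigma|$, a subsequence of $(nv)_{n\ge1}$ converges in some $Z_\tau=X_Q$. This forces $\langle v,q\rangle\ge0$ for all $q\in Q$, that is, $v\in|\tau|$. So the cones cover $|\sigma|$. Theorem A is proved. ∎

## 4. Proof of Theorem B

The implication (a)⇒(c) follows from Theorem A(1), because fans are invariant under isomorphisms of $\mathcal P_M$.

### 4.1 (c) implies (b)

Lifts through $\beta$ are unique, by density and injectivity on interiors.

Let $\xi$ be a compactly supported b-vector field on $M$, with flow $\Phi$. By Lemma 2, the two maps $N\times\mathbb R\to M$ given by
$$(z,t)\mapsto\beta(z)\qquad\text{and}\qquad(z,t)\mapsto\Phi_t(\beta(z))$$
have the same monoid data. The first factors through $\beta$. So there is a map $\Psi:N\times\mathbb R\to N$ with $\beta\Psi_t=\Phi_t\beta$.

Uniqueness of lifts gives $\Psi_0=\mathrm{id}$ and $\Psi_s\Psi_t=\Psi_{s+t}$. Thus $\Psi$ is the flow of the b-vector field $\eta={}^bd\Psi(\partial_t)|_{t=0}$, and ${}^bd\beta(\eta)=\xi$.

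Every b-tangent vector of $M$ is a value of such a field $\xi$. Hence ${}^bd\beta$ is surjective everywhere. On interiors $\beta$ is then an injective submersion, so $\dim N=\dim M$ and $\beta$ is b-étale. The lift of $\xi$ is $\eta$, whose flow exists for all time. So $\beta$ is complete.

### 4.2 Lifting the action

**Lemma 4.** *Let $\beta:N\to M$ be complete and b-étale, and let $U=X_P$ be a chart. The action of $V$ lifts to an action on $\beta^{-1}(U)$ by diffeomorphisms, preserving each component. The interior of each component maps diffeomorphically onto $V$.*

*Proof.* Fix $v\in V$, $z\in\beta^{-1}(U)$ and $T>0$. Let $\xi_v$ be the field on $U$ generating the action of $\mathbb Rv$. Choose a smooth function $\chi$, compactly supported in $U$, equal to $1$ near the compact arc $\{tv\cdot\beta(z):|t|\le T\}$.

The integral curve through $z$ of the lift of $\chi\xi_v$ exists for all time. For $|t|\le T$ it projects to this arc, so it is an integral curve of the lift of $\xi_v$. Since $T$ is arbitrary, the lift of $\xi_v$ has a flow on $\beta^{-1}(U)$ for all time.

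On the interior, $\beta$ is a local diffeomorphism, so the lifted fields commute and define an action of $V$. By density, the group law holds on all of $\beta^{-1}(U)$.

Each interior orbit is open, and by equivariance it maps bijectively onto $V$. So the interior orbits are the components of the interior. Finally, the interior of a connected manifold is connected, because each chart has dense connected interior. ∎

**Lemma 5.** *Let $\beta:N\to X_P$ be b-étale and bijective on interiors. Suppose the action of $V$ lifts to an action on $N$ by diffeomorphisms. Then $\Sigma=\{\beta_*\sigma_z:z\in N\}$ is a fan in $\sigma$, and $N\cong[X_P;\Sigma]$ over $X_P$.*

*Proof.* Identify $N^\circ$ with $V$. Let $z\in N$ and $\tau=\beta_*\sigma_z$. Since $\beta$ is b-étale, $\tau$ is a toric submonoid isomorphic to $\sigma_z$.

By Lemmas 1(b) and 3, $\beta$ lifts near $z$ to a b-étale map $g$ into $Z_\tau$. We have
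$$\tau=g_*\sigma_z\subset\sigma_{g(z)}\subset\tau .$$
So $g(z)$ lies in the closed orbit of $Z_\tau$, and $g$ is a local diffeomorphism at $z$ by Lemma 1(c). Let $j:A\to N$ be its local inverse.

The open set $A$ meets the closed orbit, so it meets every orbit. Its translates therefore cover $Z_\tau$. On $v\cdot A$, consider the map $w\mapsto v\cdot j((-v)\cdot w)$. All these maps are the identity on interiors, so they agree by density. They glue to a local diffeomorphism
$$j_\tau:Z_\tau\longrightarrow N$$
over $X_P$, whose image contains $z$. By density again, $j_\tau$ depends only on $\tau$.

Every face of $\tau$ is a normal monoid of $Z_\tau$, so $\Sigma$ is closed under faces. Suppose $v$ lies in the relative interiors of both $|\tau|$ and $|\tau'|$, with $\tau,\tau'\in\Sigma$. By (F3), the ray $tv$ converges in $N$ to a point $w$ with $\beta_*\sigma_w=\tau$, and also to a point $w'$ with $\beta_*\sigma_{w'}=\tau'$. Since $N$ is Hausdorff, $w=w'$ and so $\tau=\tau'$. Hence $\Sigma$ is a fan.

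By density, the $j_\tau$ glue to a surjective local diffeomorphism $J:[X_P;\Sigma]\to N$. Suppose two distinct points had the same image. The images of disjoint neighbourhoods of them would meet in a nonempty open set, which contains an interior point. This contradicts injectivity on interiors. So $J$ is a diffeomorphism. ∎

### 4.3 Globalization

**(b) implies (a).** By Lemmas 4 and 5, over each chart $U$ the map $\beta$ is the blow-up of a fan $\Sigma_U$. For $x\in U$, put $R_x=\{\tau\in\Sigma_U:\tau\subset\sigma_x\}$. By (1) and (F3), for every sufficiently small neighbourhood $B$ of $x$,
$$R_x=\{\beta_*\sigma_z:\ \beta(z)\in B\}, \tag{2}$$
where the monoids on the right are viewed inside $\sigma_x$.

By Lemma 1(b), this description does not depend on the chart. So $R$ is a fan on $M$, and it is determined by $\beta$. The local diffeomorphisms between $[M;R]$ and $N$ agree by density. This proves (I).

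**Part (II).** Let $U'\subset U$ be charts. By Lemma 4, the natural map
$$\pi_0(\beta^{-1}U')\longrightarrow\pi_0(\beta^{-1}U)$$
is a bijection, since both sets are identified with the fibre over an interior point of $U'$.

Charts form a basis of the topology, so the spaces $U\times\pi_0(\beta^{-1}U)$ glue to a covering $\widetilde M\to M$. Its fibres are countable, so $\widetilde M$ is a manifold. Define $N\to\widetilde M$ by sending $z$ to the pair consisting of $\beta(z)$ and the component of $z$.

The preimage of a sheet over $U$ is one component of $\beta^{-1}(U)$. By Lemma 4, it satisfies the hypotheses of Lemma 5. The argument above, together with (G), now gives $N\cong[\widetilde M;R]$.

The blow-up of a chart is connected. So in any such factorization, the sheets over $U$ correspond to the components of $\beta^{-1}(U)$. This determines $\widetilde M$, and (2) determines $R$.

If $\beta$ is proper, its fibres over interior points are finite. So the covering has finite fibres. The map $N\to\widetilde M$ is also proper, so $R$ is a refinement by Theorem A(4). The converse follows from Theorem A(4) as well. ∎

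## 5. Applications

### 5.1 Barycentric blow-up

Let $\Delta$ be a finite subdivision of $|\sigma|$ into rational polyhedral cones. For each nonzero $\kappa\in\Delta$, choose $v_\kappa\in\sigma\cap\operatorname{relint}\kappa$. The free monoids
$$\mathbb Nv_{\kappa_1}+\dots+\mathbb Nv_{\kappa_k},\qquad 0\ne\kappa_1<\dots<\kappa_k,\quad k\ge0, \tag{3}$$
form a refinement of $\sigma$, because their cones form a barycentric subdivision of $\Delta$. This refinement need not be saturated.

Apply (3) to the faces $\rho$ of each $\sigma_x$, taking $v_\rho$ to be the sum of the primitive generators of the rays of $\rho$. This choice is compatible with all arrows, so it defines a refinement of any manifold $M$. Let $M^{\rm bar}$ be its blow-up.

By Theorem A(2), $M^{\rm bar}$ has ordinary corners. The number $\dim\rho$ is an invariant of the stratum that labels the ray $\mathbb Nv_\rho$, and the rays of a monoid (3) have distinct invariants. So $M^{\rm bar}$ has embedded faces, by (E1).

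Theorem A(2) also shows that a proper blow-up of a manifold with finitely many strata has finitely many strata.

### 5.2 Proof of Theorem C

Replace $M$ by $M^{\rm bar}$ and $Y$ by $(Y\times_MM^{\rm bar})^{\rm bar}$. By Theorems A and B, it suffices to treat this case. So both manifolds have ordinary corners and embedded faces.

Let $Y$ have $m$ boundary hypersurfaces and $M$ have $n$. Each normal monoid is then a coordinate face of $\mathbb N^m$ or $\mathbb N^n$, and arrows are inclusions. So refinements of $\mathbb N^m$ and $\mathbb N^n$ restrict to refinements of $Y$ and $M$. All the homomorphisms $f_*$ are restrictions of the exponent matrix $A:\mathbb N^m\to\mathbb N^n$ of $f$.

Choose finitely many rational hyperplanes such that, for every face $C$ of $\mathbb R^m_{\ge0}$, the cone $AC$ is an intersection of closed half-spaces bounded by them. They cut $\mathbb R^n_{\ge0}$ into a subdivision $\Delta'$. For $D\in\Delta'$, the cone $AC\cap D$ is a face of $D$.

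The cones $C\cap A^{-1}D$ form a subdivision $\Delta$ of $\mathbb R^m_{\ge0}$, and
$$A(C\cap A^{-1}D)=AC\cap D\in\Delta'.$$
Thus $A$ maps every cone of $\Delta$ onto a cone of $\Delta'$.

Choose a rational point $w_D\in\operatorname{relint}D$ for each $D\in\Delta'$; in particular $w_0=0$. Since $A(\operatorname{relint}\kappa)=\operatorname{relint}A\kappa$, each $\kappa\in\Delta$ has a rational relative interior point $v_\kappa$ with
$$Av_\kappa=w_{A\kappa}.$$
Multiply all these points by one common denominator. Formula (3) now gives refinements of $\mathbb N^m$ and $\mathbb N^n$ by free monoids. Let $\widetilde Y$ and $\widetilde M$ be the resulting blow-ups. They have ordinary corners and embedded faces by Theorem A(2).

A chain in $\Delta$ maps to a chain in $\Delta'$, possibly with repetitions and zeros. So $A$ maps each monoid of the first refinement onto a monoid of the second, sending each generator to a generator or to zero.

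By Theorem A(1), $f$ lifts to $\tilde f:\widetilde Y\to\widetilde M$. The statement about generators is exactly the asserted formula for $\tilde f^*x_H$, and it shows that $\tilde f$ is b-normal. Blow-downs are b-étale, so $\tilde f$ is a b-submersion if $f$ is. ∎

### 5.3 Proof of Theorem D

We use the following result.

**Theorem** (Adiprasito–Pak [AP, Theorem 1.1]). *Any two triangulations of a finite geometric complex in $\mathbb R^d$ have a common iterated stellar subdivision. If both have rational vertices, it can be chosen with rational vertices.*

On a manifold with ordinary corners and embedded faces, the two operations in Theorem D are blow-ups by refinements.

- The radial blow-up of a boundary face is the stellar subdivision at the sum of the generators of its normal monoid [KM].
- Adjoining $x_H^{1/k}$ replaces the generator $e_H$ by $ke_H$ in every normal monoid along $H$.

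Call a finite composite of these operations *elementary*. For such a manifold, $M^{\rm bar}\to M$ is elementary, because barycentric subdivision is the sequence of stellar subdivisions at all cones in order of decreasing dimension.

Call such a manifold *simplicial* if it has finitely many strata and each boundary stratum is determined by the set of hypersurfaces containing it. If $M$ has embedded faces and finitely many strata, then $M^{\rm bar}$ is simplicial. Indeed, by Theorem A(2), its hypersurfaces correspond to the boundary strata of $M$, and its boundary strata correspond to chains of these.

**Claim.** *Let $M$ be simplicial, and let $N\to M$ be a proper blow-up with ordinary corners. Then $N$ is simplicial, and some blow-up of $N$ is elementary over both $N$ and $M$.*

*Proof.* Let $M$ have $n$ hypersurfaces. Its normal cones are coordinate faces of $\mathbb R^n_{\ge0}$. Their sections by $\sum t_i=1$ form a simplicial complex $K$, with one simplex for each boundary stratum.

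A refinement of $M$ by free monoids is therefore the same as a rational simplicial subdivision $T$ of $K$, together with a nonzero lattice point $v_a$ on the ray through each vertex $a$. By Theorem A(2), the boundary strata of the blow-up correspond to the simplices of $T$. So the blow-up is simplicial.

By (2), a root multiplies one $v_a$ by a positive integer. A radial blow-up subdivides one simplex $I$ on the ray through $\sum_{a\in I}v_a$.

Any rational point in the relative interior of $I$ lies on the ray through $\sum_{a\in I}k_av_a$ for some positive integers $k_a$. Hence every rational stellar subdivision of $T$ is realized by roots followed by a radial blow-up.

Apply the theorem of Adiprasito and Pak to $K$ and the triangulation defining $N$. All centres of subdivision are vertices of the final triangulation, so they are rational. We obtain elementary blow-ups of $M$ and of $N$ with the same triangulation. On each ray, the two chosen lattice points have a common multiple. Further roots on both sides therefore make the refinements equal. ∎

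To finish, put $M_i'=(M_i^{\rm bar})^{\rm bar}$. It is simplicial and elementary over $M_i^{\rm bar}$. Start with the given common blow-up of $M_1$ and $M_2$, pull back $M_1'$ and then $M_2'$ to it, and take the barycentric blow-up. By Theorems A and B, the result $N$ has ordinary corners and is a proper blow-up of both $M_1'$ and $M_2'$.

The Claim applied to $N\to M_1'$ gives $N'$, elementary over both $N$ and $M_1'$. The Claim applied to $N'\to M_2'$ gives $N''$, elementary over both $N'$ and $M_2'$. Then $N''$ is elementary over both $M_1^{\rm bar}$ and $M_2^{\rm bar}$. ∎
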